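# Einstein Gravity from the Double Copy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The double copy of Yang–Mills theory is $\mathcal N=0$ supergravity, which contains a dilaton and a two-form. We show that the same kinematic numerators also produce Einstein gravity, free of both fields and minimally coupled to any number of massive scalars. The result holds in every dimension $D\geq4$, for all tree amplitudes and for all unitarity cuts at all loop orders. The construction averages over Kaluza–Klein momenta in $N$ extra dimensions and continues to $N=2-D$. We also show that the established alternative, colour–kinematics duality for fundamental matter, breaks down: with four matter lines, its numerators and its double copy have a spurious pole. This disproves a conjecture of Brown and Naculich and obstructs the ghost-quark construction of pure gravity at four loops.

## 1. Introduction and results

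Gravitational tree amplitudes are bilinear in those of gauge theory. Kawai, Lewellen and Tye found this in string theory [2], and Bern, Carrasco and Johansson recast it as a replacement of colour factors by kinematic numerators [3,4].

Borsten, Kim, Jurčo, Macrelli, Saemann and Wolf [1] lifted the replacement to actions. They factorise the $L_\infty$-algebra of strictified Yang–Mills theory as $\mathfrak g\otimes\mathfrak{Kin}\otimes_\tau\mathfrak{Scal}$ and replace $\mathfrak g$ by a second copy of $\mathfrak{Kin}$. They argue that the result is perturbatively quantum equivalent to $\mathcal N=0$ supergravity. Later work has clarified the counterterms and the gauge structure of this construction [6–8].

The output, however, contains a two-form and a dilaton besides the graviton. Both run in loops, and the dilaton is exchanged between massive particles already at the tree level.

**Goals of this work.** We shall

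(i) extend the all-order double copy from $\mathcal N=0$ supergravity to Einstein gravity with massive scalar matter, using only the numerators of pure Yang–Mills theory;

(ii) show that the usual extension to matter, based on graphs with matter lines, cannot achieve this.

### 1.1. Removing the unwanted states

**Projectors.** On a unitarity cut, one can restrict the state sums to gravitons [13]. This does not remove dilatons exchanged inside a tree that contains several massive lines. Carrasco and Vazquez-Holm [14] remove those algorithmically, one factorisation channel at a time.

**Ghost matter.** Johansson and Ochirov [9] proposed cancelling the dilaton and the axion in four dimensions against double copies of ghost quarks. They checked cuts through two loops and gave a multiloop argument, which they do not claim to be a proof. A ghost scalar was used for massive sources in [15].

Johansson and Vazquez-Holm [16] developed the latter idea in general dimension. Their prescription is verified for trees with up to six massive scalars, and it leaves a remainder at one loop. We know of no prescription for massive matter that has been proved at all multiplicities and needs no channel-by-channel subtraction.

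**Duality for fundamental matter.** The ghost constructions [9,16] use colour–kinematics duality for matter lines [9–11], whose algebraic form is discussed in [7]. Brown and Naculich [12] expressed the corresponding double copy through the inverse of a propagator matrix. They conjectured that this inverse is polynomial in the kinematic invariants, and verified this for two and three lines.

### 1.2. Results and discussion

**Einstein gravity to all orders.** We add $N+F$ extra dimensions to Yang–Mills theory. Each massive line carries momentum in the first $N$ of them, and we average over its direction. Cut lines are glued with an average over a finite group. Theorem 3.1 states that the resulting double copy is a polynomial in $1/N$ and $F$, and that

$$
\text{Einstein gravity}\ =\ \text{Yang–Mills}\otimes\text{Yang–Mills}\ \Big|_{N=2-D,\ F=-2}\ .
$$

At the tree level, this is an explicit finite linear combination of ordinary double copies. It removes the dilaton in the setting of [16] at all multiplicities, and the loop-level formula leaves no remainder.

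Kaluza–Klein masses [17], orbifold projections [18] and ghost scalars [15,16] have all been used in the double copy before. The new step is the average over directions and its continuation in $N$.

**An obstruction at four matter lines.** Theorem 4.1 shows that the colour-dual numerators of the eight-quark tree amplitude have a pole at a point where no propagator vanishes. The pole survives in the double copy. Scalar matter in $D\geq5$ behaves in the same way. Hence

(i) no local cubic action manifests this duality for four flavours;

(ii) the conjecture of [12] is false;

(iii) the prescription of [9] cannot be implemented with local colour-dual numerators for eight gravitons at four loops.

Spurious poles are known in the double copy of massive vector bosons [19], and a mismatch for the worldline effective action was found in [20]. Here the gluons are massless and the failure occurs in an on-shell amplitude.

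### 1.3. Outlook

Our loop-level statement concerns generalised unitarity cuts. Unlike [1], we do not construct an off-shell action, and we do not rely on the quantum equivalence argued there. The finite group that we use acts on $\mathfrak{Kin}\otimes\mathfrak{Kin}$, so an equivariant form of that equivalence is a natural next step. Matter with spin is also left open.

### 1.4. Reading guide

Section 2 states the one known result about the double copy that we use. Section 3 contains the construction and Section 4 the obstruction; they can be read independently. Appendix A supplies the Feynman diagram computation for Section 4.

## 2. Double copy basics

**Trees.** Let $\Gamma$ run over the cubic trees with given external legs, and let $d_\Gamma$ be the product of the inverse propagators. We absorb couplings and factors of $\mathrm i$ into the numerators.

**Observation 2.1** ([2–5]). *In every dimension, the tree amplitudes of Yang–Mills theory admit numerators $\mathsf n_\Gamma$ that are polynomial in the momenta and polarisations and obey the Jacobi identities. The double copy*

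$$
\mathscr H\ =\ \sum_\Gamma\frac{\mathsf n_\Gamma(\varepsilon)\,\mathsf n_\Gamma(\bar\varepsilon)}{d_\Gamma}\tag{2.1}
$$

*is the tree amplitude of $\mathcal N=0$ supergravity for the states $\varepsilon_i\otimes\bar\varepsilon_i$. The one-particle states form the tensor square of the space of gluon states, with the product inner product.*

We extend (2.1) linearly to arbitrary polarisation tensors.

**Cuts.** A *cut* is a connected graph with $L$ loops whose edges and legs carry on-shell momenta. Its value in a given theory is the product of the tree amplitudes at its vertices, summed over the states on its edges. A tree amplitude is a cut with a single vertex and no edges. Identities between trees are meant as identities of rational functions, so they apply to every cut on which the trees are finite.

By *Einstein gravity* we mean the Einstein–Hilbert action in $D\geq4$ dimensions, minimally coupled to any number of free real scalars of arbitrary masses. We call these scalars *matter*.

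## 3. Einstein gravity from Yang–Mills theory

### 3.1. The averaged double copy

**Matter lines.** Fix integers $N\geq1$ and $F\geq0$. Consider a tree whose matter legs have been paired into lines $I=1,\dots,k$, with masses $m_I$ and incoming momenta $p_I,\bar p_I$. We evaluate (2.1) on

$$
\mathbb R^{1,D-1}\oplus\mathbb R^N\oplus\mathbb R^F\oplus(\mathbb R^2)^{\oplus k},
$$

with mostly-plus signature. The two legs of line $I$ are given the null momenta

$$
(p_I,K_I,0,0),\qquad(\bar p_I,-K_I,0,0),\qquad K_I=\frac{m_I}{\sqrt N}\,(\pm1,\dots,\pm1).\tag{3.1}
$$

Their polarisation tensors are $u_I\otimes u_I$ and $\bar u_I\otimes\bar u_I$. Here $u_I,\bar u_I$ are complex null vectors in the $I$-th plane with $u_I\cdot\bar u_I=1$.

**Massless legs.** The other legs have $D$-dimensional momenta and polarisations in $V\otimes V$, where

$$
V=V_\perp\oplus\mathbb C^N\oplus\mathbb C^F
$$

and $V_\perp$ is the space of the $D-2$ transverse polarisations. In the language of [1], we have enlarged the physical part of $\mathfrak{Kin}$ by $N+F$ scalars.

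We define $\mathscr H_N$ by averaging (2.1) over all $2^{kN}$ signs in (3.1), and summing over the pairings of matter legs of equal flavour.

**Gluing.** Let $\mathsf B_N$ be the group of signed permutations of $\mathbb C^N$. The finite group

$$
\mathsf G=\mathbb Z_2\times\mathsf B_N\times\mathbb Z_2^F
$$

acts on $V\otimes V$. The first factor exchanges the two copies of $V$. The others act on both copies at once, with $\mathbb Z_2^F$ changing the signs of the basis vectors $e_\alpha$ of $\mathbb C^F$. The invariant states are

$$
(V\otimes V)^{\mathsf G}=\mathrm{Sym}^2_0V_\perp\oplus U,\qquad U=\mathrm{span}\{\delta_\perp,\ \delta_N,\ e_\alpha\otimes e_\alpha\},\tag{3.2}
$$

where $\delta_\perp$ and $\delta_N$ are the unit tensors of $V_\perp$ and $\mathbb C^N$. Thus $\dim U=F+2$.

Given a cut, place $\mathscr H_N$ at each vertex and contract each massless edge with $|\mathsf G|^{-1}\sum_{g\in\mathsf G}g$. Call the result $\mathrm{Cut}_{N,F}$. In each term, the exchanges define a double cover of the cut, and each vertex of the cover carries one Yang–Mills numerator.

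**Theorem 3.1.** *Consider an $L$-loop cut whose external legs are gravitons and $2k$ matter particles. Then $\mathrm{Cut}_{N,F}$ is a polynomial in $1/N$ and $F$. Its degree is at most $\max(k+L-1,0)$ in $1/N$ and at most $L$ in $F$. Its value at*

$$
N=2-D,\qquad F=-2
$$

*is the cut of Einstein gravity. In particular, for $k\geq1$ the tree amplitudes of Einstein gravity are*

$$
\mathscr H^{\rm Einstein}=\sum_{N=1}^{k}\Big(\frac N{D-2}\Big)^{k-1}\Bigg(\prod_{\substack{N'=1\\N'\neq N}}^{k}\frac{N'+D-2}{N-N'}\Bigg)\mathscr H_N\,.\tag{3.3}
$$

The polynomiality refers to the sum over graphs. Individual graphs in (2.1) have denominators that depend on $K_I\cdot K_J$.

### 3.2. Example: two matter lines

Take four matter legs. Let $s$ and $u$ be the squares of the higher-dimensional momenta in the two channels that mix the lines. Set $q=p_1+\bar p_1$, $t=q^2$ and $P_I=p_I-\bar p_I$.

Up to normalisation, the numerators in the $t$-, $s$- and $u$-channels are $s-u$, $-s$ and $u$. We have $s+u=-t$ and $s-u=P_1\cdot P_2+4K_1\cdot K_2$. Hence

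$$
\mathscr H=\frac{(P_1\cdot P_2+4K_1\cdot K_2)^2-t^2}{t},\qquad
\mathscr H_N=\frac{(P_1\cdot P_2)^2-t^2+16m_1^2m_2^2/N}{t}.
$$

On the gravity side, the stress tensors are $T_I^{\mu\nu}=\frac12(P_I^\mu P_I^\nu+t\eta^{\mu\nu}-q^\mu q^\nu)$, with $P_I^2=-4m_I^2-t$. Graviton exchange gives

$$
\frac4t\Big(T_1\cdot T_2-\frac{\mathrm{tr}\,T_1\,\mathrm{tr}\,T_2}{D-2}\Big)=\frac{(P_1\cdot P_2)^2-t^2-16m_1^2m_2^2/(D-2)}{t}.
$$

This is $\mathscr H_N$ at $N=2-D$, including the contact terms.

### 3.3. The averaged double copy as a scalar–tensor theory

**Proposition 3.2.** *On the invariant states (3.2), $\mathscr H_N$ is the tree amplitude of*

$$
S=\int\mathrm d^Dx\,\sqrt{-g}\,\Big\{\frac2{\kappa^2}R-\frac12\partial\varsigma\cdot\partial\varsigma-\frac12\sum_A\Big[(\partial\phi_A)^2+m_A^2\,\mathrm e^{-\kappa\,a\cdot\varsigma}\phi_A^2\Big]\Big\}.\tag{3.4}
$$

*Here the $\phi_A$ are the matter fields, the massless scalar $\varsigma$ takes values in $U$, and $a\in U$ satisfies*

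$$
a\cdot a=\nu:=\frac1N+\frac1{D-2}\,.\tag{3.5}
$$

*Proof.* The amplitudes of (3.4) are sums over pairings of the matter legs. It therefore suffices to treat one pairing, with a separate complex field for each line. We use freely that tree amplitudes are independent of the gauge and of local invertible changes of the field variables.

**Step 1: reduction to $D+N$ dimensions.** By Observation 2.1, each term in the average is an amplitude of $\mathcal N=0$ supergravity. Its external states are invariant under the sign change of the two-form and under translations along $\mathbb R^F$ and the planes. They are also invariant under $\mathbb Z_2^F$ and under rotation of each plane by $\pi$.

Trees with invariant external states involve only invariant fields. We may therefore set the two-form to zero and take a block-diagonal metric with blocks

$$
\mathrm e^{2\lambda}G_{MN},\qquad\mathrm e^{2\rho_\alpha},\qquad\mathrm e^{2\rho_I}\gamma^I,\qquad\det\gamma^I=1.
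$$

Choose $\lambda$ linear in the $\rho$'s so that $G$ is in the Einstein frame. The reduced action then consists of

(i) the Einstein–Hilbert term for $G$;

(ii) a constant kinetic form for the dilaton and the $\rho$'s;

(iii) a separate $\mathsf{SL}(2)/\mathsf{SO}(2)$ sigma model for each $\gamma^I$.

The two legs of line $I$ are quanta of the complex coordinate $\Phi_I$ of the $I$-th sigma model. The action is even in each $\Phi_I$. In any tree, the $\Phi_I$-edges thus form a single path joining these two legs, and only the part of the action quadratic in $\Phi_I$ contributes.

We are left with $(D+N)$-dimensional Einstein gravity coupled to free massless scalars. These are the complex fields $\Phi_I$ and $F+k+1$ real fields.

**Step 2: the average.** Work in de Donder gauge, which is $\mathsf B_N$-invariant, and let $y$ be the coordinates on $\mathbb R^N$. Removing an edge that is not on a line leaves each line entirely on one side. Such an edge therefore carries no momentum along $y$.

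Sum the vertices and propagators along line $I$ into a collection $W_I(K_I)$ of effective vertices for the $y$-independent metric. Every tree contains exactly one vertex from each collection. The amplitude is thus multilinear in $W_1,\dots,W_k$, and the average replaces each $W_I$ by its mean $\overline W_I$ over the signs.

The allowed values of $K_I$ form an orbit of $\mathsf B_N$, so $\overline W_I$ is $\mathsf B_N$-invariant. All vertices, propagators and remaining external states are now invariant. By induction from the leaves of the tree, so is the field on every edge.

The group $\mathsf B_N$ fixes no non-zero vector, and the only symmetric tensors that it fixes are the multiples of $\delta_N$. We may therefore restrict all vertices to metrics of the form

$$
G=\hat g_{\mu\nu}(x)\,\mathrm dx^\mu\mathrm dx^\nu+\mathrm e^{2\sigma(x)}\,\mathrm dy\cdot\mathrm dy.\tag{3.6}
$$

For such metrics, the action of $\Phi_I=\phi_I(x)\mathrm e^{\mathrm iK_I\cdot y}$ depends on $K_I$ only through $K_I^2=m_I^2$. Hence $\overline W_I=W_I$ on (3.6), and the average has disappeared.

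**Step 3: reduction to $D$ dimensions.** Put $\hat g=\mathrm e^{-2N\sigma/(D-2)}g$. Up to a total derivative,

$$
\sqrt{-G}\,R(G)=\sqrt{-g}\,\Big[R(g)-\frac{N(N+D-2)}{D-2}(\partial\sigma)^2\Big].
$$

All scalar kinetic terms become minimally coupled to $g$. The mass terms become $m_I^2\mathrm e^{-2\chi}|\phi_I|^2$, with

$$
\chi=\frac{N+D-2}{D-2}\,\sigma .
$$

The kinetic term of $\sigma$ in the bracket is then $-\nu^{-1}(\partial\chi)^2$. So $2\chi$ equals $\kappa\sqrt\nu$ times a canonically normalised scalar, as required by (3.4) and (3.5).

**Step 4: the states.** The quantum of $\chi$ is the $(D+N)$-dimensional graviton with polarisation proportional to $\delta_N/N-\delta_\perp/(D-2)$. This tensor lies in $U$.

Its orthogonal complement in $U$ is spanned by $\delta_\perp+\delta_N$ and the $e_\alpha\otimes e_\alpha$. These are $F+1$ of the real scalars of Step 1. The other $k$ real scalars are orthogonal to $U$. They are never external and appear only quadratically, so they do not contribute. ∎

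### 3.4. Continuation in $N$ and $F$

*Proof of Theorem 3.1.* The group average on each edge is the orthogonal projector onto (3.2). By Proposition 3.2, $\mathrm{Cut}_{N,F}$ is the cut of the theory (3.4).

Expand its trees in Feynman diagrams and glue them. A vertex without matter legs has either no $\varsigma$-legs or two, contracted with the inner product of $U$. The $\varsigma$-edges of a glued diagram therefore form closed loops and open paths. Both ends of an open path lie on matter lines.

Each closed loop gives a factor $\dim U=F+2$, and each open path gives a factor $a\cdot a=\nu$. Nothing else depends on $N$ or $F$. (A similar counting of dilaton lines appears in [16].) Hence

$$
\mathrm{Cut}_{N,F}=\sum_{j,l\geq0}\nu^j(F+2)^l\,C_{j,l},\tag{3.7}
$$

with coefficients $C_{j,l}$ independent of $N$ and $F$. The coefficient $C_{0,0}$ is the sum of the diagrams without $\varsigma$, which is the cut of Einstein gravity.

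The closed $\varsigma$-loops are disjoint, so $l\leq L$. Suppose that a diagram has $c$ closed matter loops. Contracting each matter line and each matter loop to a point leaves a graph with $L-c$ loops. In it, the $j$ open paths form a subgraph on at most $k+c$ end points. If $j>0$, this gives $j-(k+c)+1\leq L-c$, that is, $j\leq k+L-1$.

At $N=2-D$ and $F=-2$, both $\nu$ and $F+2$ vanish, so (3.7) reduces to $C_{0,0}$. Formula (3.3) is Lagrange interpolation in $1/N$ from the points $N=1,\dots,k$. ∎

**Remark 3.3.** For pure gravity, the $N$ directions can be omitted. Then $\dim U=F+1$, and the same proof gives Einstein gravity at $F=-1$. With matter, other values of $\nu$ and $F$ give the whole family of scalar–tensor theories (3.4).

## 4. An obstruction for fundamental matter

The construction above uses all cubic graphs of pure Yang–Mills theory, including those with an edge that carries two flavours. The double copy of [9–11] keeps only graphs in which distinct matter lines are joined by gluons. We now show that this is not enough.

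**Theorem 4.1.** *Consider Yang–Mills theory minimally coupled to four distinct flavours of either*

(a) *massless Weyl fermions in $D=4$, or*

(b) *complex scalars of arbitrary masses, without self-interactions, in $D\geq5$.*

*For the tree amplitude with four matter lines and no external gluons, there is a complex on-shell point at which no propagator vanishes and such that*

(i) *no colour-dual numerators are bounded near this point;*

(ii) *the double copy is unbounded near this point.*

*In case (a), statement (ii) holds for either relative chirality of the two copies.*

### 4.1. Graphs and relations

Let $\{i,j,k,l\}=\{1,2,3,4\}$ label the lines. There are 99 cubic graphs, and we denote a graph and its numerator by the same symbol. Left and right refer to the order of the generators along a line, and $[T^a,T^b]=f^{abc}T^c$.

(i) $S_l(i,j,k)$, 24 graphs: gluons from $i,j,k$ attach to line $l$ in this order.

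(ii) $B^\tau_l(ij;k)$, 24 graphs: gluons from $i$ and $j$ merge through $f^{abe}T^a_iT^b_j$ and attach to $l$. The gluon from $k$ attaches to $l$ on their left for $\tau=+$ and on their right for $\tau=-$.

(iii) $P^{\sigma\tau}(ij|kl)=P^{\tau\sigma}(kl|ij)$, 48 graphs: a gluon links $j$ and $l$. The gluon from $i$ attaches to $j$, on the left of the link for $\sigma=+$. The gluon from $k$ attaches to $l$, on the left of the link for $\tau=+$.

(iv) $C(ij|kl)$, 3 graphs, with colour factor $f^{abe}f^{cde}T^a_iT^b_jT^c_kT^d_l$.

The colour factors obey the vanishing of

$$
\begin{aligned}
R^-&=S_l(i,j,k)-S_l(j,i,k)-B^-_l(ij;k),\\
R^+&=S_l(k,i,j)-S_l(k,j,i)-B^+_l(ij;k),\\
R^B&=B^-_l(ij;k)-B^+_l(ij;k)-C(ij|kl),\\
R^{P,\tau}&=P^{+\tau}(ij|kl)-P^{-\tau}(ij|kl)+B^\tau_l(ij;k).
\end{aligned}\tag{4.1}
$$

The Jacobi identity for $C$ follows by summing $R^--R^++R^B$ cyclically over $i,j,k$.

Let $\mathsf n^{\rm F}$ be the Feynman numerators. As in [10], the duality is meant independently of the gauge group and the representations. Numerators $\mathsf n$ *represent the amplitude* if

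$$
\sum_\Gamma\frac{\mathsf c_\Gamma(\mathsf n_\Gamma-\mathsf n^{\rm F}_\Gamma)}{d_\Gamma}=0
$$

for every solution $\mathsf c$ of the relations (4.1). They are *colour-dual* if they also solve the relations themselves.

### 4.2. A symmetric slice of kinematics

In this section, momenta are complex and the mass shell is $p^2=m^2$. Line $l$ has incoming momentum $p_l=\frac12(P_l+q_l)$ and outgoing momentum $p'_l=\frac12(P_l-q_l)$. In an orthonormal basis of a three-dimensional subspace, take

$$
q_1=(a,-a,-c),\quad q_2=(-a,a,-c),\quad q_3=(-a,-a,c),\quad q_4=(a,a,c).
$$

Choose every $P_l$ orthogonal to this subspace, with $P_l^2=4m_l^2-t$. Write $s_{ij}=(q_i+q_j)^2$ and $s_r=s_{r4}$. Then

$$
s_1=s_2=4a^2=:x,\qquad s_3=4c^2=:z,\qquad q_l^2=t=\tfrac14(2x+z).
$$

A matter propagator on line $l$, with the set $A$ of lines attached on its left, has denominator $q_A\cdot(q_A+q_l)$. This is $s_{il}/2$ for $A=\{i\}$ and $s_{kl}/2$ for $A=\{i,j\}$. Every inverse propagator is therefore $t$, $s_r$ or $s_r/2$.

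**Uniqueness.** For $x,z>0$, all $d_\Gamma$ are positive. The bilinear form $\sum_\Gamma\mathsf c_\Gamma\mathsf c'_\Gamma/d_\Gamma$ is then positive definite on the real solutions of (4.1). Its determinant is a homogeneous rational function of $x$ and $z$, so it is non-zero for all but finitely many ratios $z/x$.

The difference of two sets of colour-dual numerators is a null vector of this form. Colour-dual numerators are therefore unique at generic points of the slice.

**Currents.** Let $e_l=\bar u_l\gamma u_l$ for fermions and $e_l=P_l$ for scalars. Define

$$
w_{ij}=w_{kl}=(e_i\cdot e_j)(e_k\cdot e_l),\qquad w_r=w_{r4},\qquad W(ij|kl)=w_{ik}-w_{il}.
$$

Appendix A shows that on the slice, with $s=s_{ij}$ and $w=w_{ij}$, the Feynman numerators give

$$
R^\tau=-\tfrac\tau2\,sW,\qquad R^B=-sW,\qquad R^{P,\tau}=-\tfrac\tau2\,sw.\tag{4.2}
$$

We shall need $w_1\neq w_2$ whenever $x$, $z$ and $t$ are non-zero.

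For scalars, take $P_1$ and $P_4$ along one direction, and $P_2$ and $P_3$ along an orthogonal one. Choose the overall scale so that $P_l^2\neq0$. Then $w_1\neq0=w_2$.

For fermions, obtain line $r$ from line 4 by the rotation through $\pi$ about the $r$-th axis. The current $e_4$ is non-zero, null, and orthogonal to $P_4$ and $q_4$. Hence

$$
e_4\propto(1,-1,0)\pm\mathrm i\,(c,c,-2a)/\sqrt t,
$$

with the sign set by the chirality. Since $e_4$ is null, $w_r$ is four times the fourth power of its $r$-th component. With $\xi=c/\sqrt t$, we find

$$
w_1-w_2\ \propto\ (1+\mathrm i\xi)^4-(1-\mathrm i\xi)^4=8\mathrm i\xi(1-\xi^2).
$$

This is non-zero because $\xi^2=z/(2x+z)$.

### 4.3. The colour-dual numerators

**Generalised gauge transformations.** The three graphs in a relation $R$ share four inverse propagators, with product $d_R$. Add to each of their numerators a parameter $\lambda_R$, multiplied by the coefficient of the graph in $R$ and by its fifth inverse propagator. This leaves the amplitude unchanged.

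Call a function $f(ij|kl)$ *odd* if it is antisymmetric in each pair and symmetric under exchange of the pairs. An example is $W$. An odd function is fixed by

$$
f_1=f(23|14),\qquad f_2=f(31|24),\qquad f_3=f(12|34).
$$

Let $\alpha,\beta,\pi$ be odd. Choose $\lambda_R=-\tau\alpha$ for $R^\tau$, $\lambda_R=\beta$ for $R^B$, and $\lambda_R=\tau(\pi+w/4)$ for $R^{P,\tau}$. The first two kinds of relation are counted once for each unordered pair $\{i,j\}$. The numerators shift by

$$
\begin{gathered}
\delta P^{\sigma\tau}=\sigma\tau\,s\,(\pi+w/4),\qquad\delta C=-4t\beta,\\
\delta B^\tau=\tau b,\qquad b:=s\alpha-\tfrac12s\beta+2t\pi,\\
\delta S_l(i,j,k)=\tfrac12\big[s_{li}\,\alpha(ij|kl)-s_{lk}\,\alpha(jk|il)\big].
\end{gathered}\tag{4.3}
$$

The last expression depends only on the channel containing the pair $\{l,j\}$. We call it $y_{lj}$, and write $y_r=y_{r4}$. In vector notation,

$$
\vec y=\tfrac12\,\vec\alpha\times\vec s.\tag{4.4}
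$$

Define the odd function $\Delta(ij|kl)=y_{ik}-y_{il}$.

**Solving the relations.** By (4.2) and (4.3), the shifted numerators are colour-dual precisely when

$$
b=-\Delta-\tfrac12sW,\qquad4t\beta=sW+2b,\qquad2s\pi=-b.
$$

These equations give $\beta=-\Delta/(2t)$ and

$$
\alpha_r=-\frac{(s_r+2t)^2}{4ts_r^2}\,\Delta_r-\frac{s_r+t}{2s_r}\,W_r.\tag{4.5}
$$

It remains to solve (4.4). Since $\vec y\cdot\vec s=0$, write

$$
\vec y=\eta\,(1,-1,0)+\zeta\,(z,z,-2x).
$$

Set $\omega=\frac12(w_1-w_2)$ and $\varpi=w_3-\frac12(w_1+w_2)$. Then

$$
\vec\Delta=(\eta-4t\zeta,\ \eta+4t\zeta,\ -2\eta),\qquad\vec W=(\omega+\varpi,\ \omega-\varpi,\ -2\omega).
$$

Equation (4.4) reduces to its components $y_1-y_2$ and $y_3$, which decouple:

$$
\begin{aligned}
\Big[2+\frac{z(x+2t)^2}{4tx^2}+\frac{x(z+2t)^2}{2tz^2}\Big]\eta&=-\Big[\frac{z(x+t)}{2x}+\frac{x(z+t)}{z}\Big]\omega,\\
\Big[2+\frac{(x+2t)^2}{x^2}\Big]\zeta&=\frac{x+t}{2x}\,\varpi.
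\end{aligned}
$$

Introduce the polynomials

$$
\Sigma=z^3+4xz^2+4x^2z+2x^3,\qquad\Theta=z^2+4xz+2x^2,\qquad\Xi=2x^2+(x+2t)^2.
$$

Using $4t=2x+z$, the two brackets in the first equation equal $t\Sigma/(x^2z^2)$ and $t\Theta/(2xz)$. Therefore

$$
\eta=-\frac{xz\,\Theta}{2\Sigma}\,\omega,\qquad\zeta=\frac{x(x+t)}{2\Xi}\,\varpi.\tag{4.6}
$$

As a check, at $x=z$ both modes give $y_r-\bar y=-\frac{7x}{22}(w_r-\bar w)$, where a bar denotes the mean over $r$. The two modes must agree there by permutation symmetry.

### 4.4. The spurious pole

*Proof of Theorem 4.1.* The cubic $\Sigma$ is irreducible over $\mathbb Q$ by Eisenstein's criterion at 2. It therefore has no root in common with $x$, $z$, $t$, $\Theta$ or $\Xi$. Choose $z/x$ to be a root of $\Sigma$. At this point no propagator vanishes, and $\omega\neq0$.

By (4.6), the numerators $S_l(i,j,k)$ with $y_{lj}=y_1$ have a pole there. Any other colour-dual numerators agree with ours at generic points of the slice. This proves (i).

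For (ii), mark the second copy by a tilde. Because $\mathsf n$ is colour-dual, we may use Feynman numerators for the second copy. As in [21],

$$
\sum_\Gamma\frac{\mathsf n_\Gamma\tilde{\mathsf n}^{\rm F}_\Gamma}{d_\Gamma}=\sum_\Gamma\frac{\mathsf n^{\rm F}_\Gamma\tilde{\mathsf n}^{\rm F}_\Gamma}{d_\Gamma}+\sum_R\frac{\lambda_R\,R(\tilde{\mathsf n}^{\rm F})}{d_R}.
$$

Each channel contains eight relations $R^\tau$ with $d_R=t^3s/2$, four relations $R^B$ with $d_R=t^3s$, and sixteen relations $R^{P,\tau}$ with $d_R=t^2s^2/2$. By (4.2), the last sum is

$$
\sum_{r=1}^3\Big[\frac{4\tilde W_r(2\alpha_r-\beta_r)}{t^3}-\frac{4w_r\tilde w_r}{t^2s_r}\Big],\qquad 2\alpha-\beta=-\frac{(s+t)(2\Delta+sW)}{s^2}.
$$

Inserting (4.6), the double copy on the slice becomes

$$
\frac{8\,\Theta^2\,\omega\tilde\omega}{t^2xz\,\Sigma}+\frac{32\,(x+t)^2\,\varpi\tilde\varpi}{t^2x\,\Xi}+\cdots.\tag{4.7}
$$

The omitted terms have only propagators in their denominators. Since $\omega\tilde\omega\neq0$, the first term has a pole at our point. ∎

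### 4.5. Consequences

**Local actions.** A cubic action with polynomial vertices and the standard propagators produces polynomial numerators, whatever its auxiliary fields. By Theorem 4.1, such an action cannot manifest the relations (4.1). The factorisation of [1] thus has no extension of this kind to four minimally coupled flavours of type (a) or (b). Case (a) also excludes numerators for four-dimensional massive Dirac quarks that are polynomial in the momenta and masses, since these would have a massless limit.

**The propagator matrix.** In the absence of external gluons, the colour-dual numerators are obtained by applying the inverse propagator matrix of [12] to the partial amplitudes. If this inverse were polynomial, the numerators would have only propagator poles. The conjecture of [12] therefore fails at four lines.

**Corollary 4.2.** *In the four-loop, eight-gluon amplitude, the contribution with four closed Weyl-quark loops has no polynomial colour-dual numerators that reproduce its colour-ordered cuts.*

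*Proof.* Take the cut with a central eight-quark tree, in which each of the four lines is closed through an outer tree with two external gluons. Each cut quark has a single state.

Put the central tree on the slice of Section 4.2. Choose the gluon data so that one partial amplitude of each outer tree is finite and non-zero near the point of Theorem 4.1. This is possible because $q_l^2=t\neq0$.

Suppose that the loop numerators exist. Sum them, with their propagators, over the outer graphs of the chosen colour orderings, and divide by the four partial amplitudes. The result is a set of colour-dual numerators for the central tree that is bounded along the slice near our point. This contradicts uniqueness and (4.6). ∎

These are the numerators that the ghost-quark prescription of [9] requires for eight gravitons at four loops. Theorem 3.1 covers the cuts of that amplitude without them.

## Appendix A. Feynman numerators for four matter lines

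**Rules.** We replace $\partial_\mu$ by $p_\mu$ and use the Lagrangian $-\frac14F^2-\frac12(\partial\cdot A)^2$. The matter term is $\bar\psi\gamma^\mu\nabla_\mu\psi$ or $\bar\phi(\nabla^2-m^2)\phi$, with $\nabla=\partial+A^aT^a$. We drop a sign common to all graphs and write $\hat v=\gamma^\mu v_\mu$.

For gluons with polarisations $\varepsilon_1,\varepsilon_2$ and incoming momenta $k_1,k_2$, set

$$
\{\varepsilon_1,\varepsilon_2\}=(\varepsilon_1\cdot\varepsilon_2)(k_1-k_2)+2(k_2\cdot\varepsilon_1)\varepsilon_2-2(k_1\cdot\varepsilon_2)\varepsilon_1.
$$

The cubic vertex is $f^{abc}$ times the totally antisymmetric expression

$$
\mathsf V(\varepsilon_1,\varepsilon_2,\varepsilon_3)=\varepsilon_3\cdot\big[\{\varepsilon_1,\varepsilon_2\}+(k_1\cdot\varepsilon_1)\varepsilon_2-(k_2\cdot\varepsilon_2)\varepsilon_1\big].\tag{A.1}
$$

The currents $e_i$ are conserved. So is $X_{ij}=\{e_i,e_j\}$ on the slice, because its divergence is $(q_i^2-q_j^2)\,e_i\cdot e_j$. Including the quartic vertex,

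$$
C(ij|kl)=X_{ij}\cdot X_{kl}+sW.
$$

A line with two gluons has the numerator

$$
\mathsf N(\varepsilon_1,\varepsilon_2)=
\begin{cases}
\bar u\,\hat\varepsilon_1(\hat p'-\hat k_1)\hat\varepsilon_2\,u&\text{for fermions},\\[2pt]
\big[(P+k_2)\cdot\varepsilon_1\big]\big[(P-k_1)\cdot\varepsilon_2\big]-\big[(p'-k_1)^2-m^2\big]\,\varepsilon_1\cdot\varepsilon_2&\text{for scalars}.
\end{cases}
$$

In both cases, the on-shell conditions give

$$
\mathsf N(\varepsilon_1,\varepsilon_2)-\mathsf N(\varepsilon_2,\varepsilon_1)=e\cdot\{\varepsilon_1,\varepsilon_2\}.\tag{A.2}
$$

For fermions, we also need arbitrary spinors $\bar\chi,\psi$ of momenta $r',r$ in place of $\bar u,u$. Anticommuting the gamma matrices then gives (A.2) with $e=\bar\chi\gamma\psi$ and the additional term

$$
-\tfrac12\,\bar\chi\big(\hat r'[\hat\varepsilon_1,\hat\varepsilon_2]+[\hat\varepsilon_1,\hat\varepsilon_2]\hat r\big)\psi.\tag{A.3}
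$$

**The relation $R^B$.** We have $B^-=\mathsf N_l(X_{ij},e_k)$ and $B^+=\mathsf N_l(e_k,X_{ij})$. By (A.1) and (A.2), their difference is $X_{ij}\cdot X_{kl}$. Hence $R^B=-sW$.

**The relation $R^{P,\tau}$.** Define currents by $J^+\cdot\varepsilon=\mathsf N_l(e_k,\varepsilon)$ and $J^-\cdot\varepsilon=\mathsf N_l(\varepsilon,e_k)$. Contracting with their momentum produces the inverse matter propagator:

$$
(q_k+q_l)\cdot J^\tau=-\tfrac\tau2\,s\;e_k\cdot e_l.
$$

The three numerators are

$$
P^{+\tau}=\mathsf N_j(e_i,J^\tau),\qquad P^{-\tau}=\mathsf N_j(J^\tau,e_i),\qquad B^\tau=\mathsf V(e_i,e_j,J^\tau).
$$

By (A.1) and (A.2), only the divergence of $J^\tau$ survives in $R^{P,\tau}$, multiplied by $e_i\cdot e_j$. Hence $R^{P,\tau}=-\frac\tau2sw$.

**The relations $R^\tau$ for fermions.** For $R^-$, apply (A.3) with $\bar\chi=\bar u_l$ and $\psi=\hat r\hat e_ku_l$. For $R^+$, apply it with $\bar\chi=\bar u_l\hat e_k\hat r'$ and $\psi=u_l$. The off-shell momentum squares to $s/2$ in both cases, so

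$$
R^-=-\tfrac s4\,\bar u_l[\hat e_i,\hat e_j]\hat e_k\,u_l,\qquad R^+=-\tfrac s4\,\bar u_l\,\hat e_k[\hat e_i,\hat e_j]\,u_l.
$$

The totally antisymmetric product of three gamma matrices contributes a multiple of $\det(e_1,e_2,e_3,e_4)$. This vanishes, because all four currents lie in the three-dimensional subspace. The remaining terms give $R^\mp=\pm\frac12sW$.

**The relations $R^\tau$ for scalars.** On the slice, every $e_l$ is orthogonal to every $q_j$. Thus

$$
\begin{aligned}
S_l(i,j,k)&=(e_l\cdot e_i)(e_l\cdot e_j)(e_l\cdot e_k)-\tfrac12s_{li}w_{lk}-\tfrac12s_{lk}w_{li},\\
B^\mp_l(ij;k)&=\pm\tfrac12w_{kl}\,(s_{lj}-s_{li}).
\end{aligned}
$$

Substituting into (4.1) again gives $R^\mp=\pm\frac12sW$. This establishes (4.2).
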